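\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\WL}{WL}
\DeclareMathOperator{\Conn}{Conn}

\title[The rational splitting of a based mapping space]
{A short proof of the rational splitting\\ of a based mapping space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\cup_\alpha e^{k+1}$ be obtained by attaching a cell to a simply-connected finite CW complex $X$. Kuribayashi and Yamaguchi showed that the based mapping space $\F_*(X\cup_\alpha e^{k+1},Y)$ splits rationally as $\F_*(X,Y)\times\Omega^{k+1}Y$ when $Y$ is sufficiently connected and its Whitehead length is less than the bracket length of $\alpha$. We give a short proof which uses no algebraic model. It rests on the fact that the universal iterated Whitehead product becomes null when any one sphere is collapsed, a property which survives taking the smash product with a space. For a rational target, the proof needs only simple connectivity and gives the splitting over every path component.
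\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $X$ be a simply-connected finite CW complex and $\alpha\colon S^k\to X$ a cellular map, where $k>0$. We write $\F_*(X,Y)$ for the space of based maps from $X$ to a space $Y$. Restriction along the inclusion $i\colon X\to X\cup_\alpha e^{k+1}$ is a fibration
\begin{equation}\label{eq:fib}
\Omega^{k+1}Y\longrightarrow \F_*(X\cup_\alpha e^{k+1},Y)
\stackrel{i^\sharp}{\longrightarrow}\F_*(X,Y).
\end{equation}
Kuribayashi and Yamaguchi \cite{KY} found a numerical condition under which it is rationally trivial. The purpose of this note is to prove their theorem by a direct argument.

The condition compares two lower central series. For a graded Lie algebra $L$, put $[L,L]^{(0)}=L$ and $[L,L]^{(n+1)}=[L,[L,L]^{(n)}]$, so that $[L,L]^{(n)}$ is spanned by brackets with $n+1$ entries. For a simply-connected space $Z$, let $L_Z$ be the Lie algebra $\pi_*(\Omega Z)\otimes\Q$. We identify it with $\pi_{*+1}(Z)\otimes\Q$; its bracket is then the Whitehead product, up to sign.

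\begin{defn}[see \cite{KY}]
The \emph{bracket length} $\bl(\alpha)$ is the supremum of the integers $n$ for which the class of $\alpha$ belongs to $[L_X,L_X]^{(n)}$. The \emph{Whitehead length} $\WL(Y)$ of a simply-connected space $Y$ is the supremum of the integers $n$ for which $[L_Y,L_Y]^{(n)}\neq0$, and is $0$ if $L_Y=0$.
\end{defn}

Writing $\Conn(Y)$ for the connectivity of $Y$ and $(-)_\Q$ for rationalization, we can state the result.

\begin{thm}[Kuribayashi--Yamaguchi {\cite[Theorem 1.2]{KY}}]\label{thm:main}
Let $X$ and $\alpha$ be as above. Assume that $\Conn(Y)\geq\max\{k+1,\dim X\}$ and $\bl(\alpha)>\WL(Y)$. Then there is a homotopy equivalence
\[
\F_*(X\cup_\alpha e^{k+1},Y)_\Q\stackrel{\simeq}{\longrightarrow}
\bigl(\F_*(X,Y)\times\Omega^{k+1}Y\bigr)_\Q
\]
over $\F_*(X,Y)_\Q$.
\end{thm}

In our proof the connectivity hypothesis serves only to identify $\F_*(-,Y)_\Q$ with $\F_*(-,Y_\Q)$. What we actually show is the following stronger statement, in which the mapping spaces may be disconnected and $Y$ need not be of finite type.

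\begin{thm}\label{thm:rational}
Let $X$ and $\alpha$ be as above, and let $Y$ be a simply-connected rational space with $\bl(\alpha)>\WL(Y)$. Then the fibration \eqref{eq:fib} is fibre homotopy equivalent to the projection $\F_*(X,Y)\times\Omega^{k+1}Y\to\F_*(X,Y)$.
\end{thm}

Induction on the number of cells gives the corresponding form of the product decomposition \cite[Theorem 1.3]{KY}.

\begin{cor}
Let $Y$ be a simply-connected rational space. Suppose that $X$ is built from a point by attaching finitely many cells of dimension at least $2$, and that each attaching map has bracket length greater than $\WL(Y)$ in the complex already built. If $X$ has $n_d$ cells of dimension $d$, then $\F_*(X,Y)\simeq\prod_{d\geq2}(\Omega^dY)^{n_d}$.
\end{cor}

The proof in \cite{KY} combines the Brown--Szczarba model \cite{BS} with a Lie model for the adjunction space. It identifies a model for $i^\sharp$, shows that $\WL(Y)$ is the depth of a filtration of the minimal model for $Y$, and then constructs cocycles recursively along that filtration. We know of no other proof of the full theorem in the literature. The closest later result is due to Buijs and Guti\'errez \cite[Theorem 4.2]{BG}. Using homotopy transfer of $L_\infty$-structures, they show that all components of $\F_*(X,Y)$ are rational $H$-spaces when $X$ has rational cone length two and a similar inequality holds. For other criteria of this kind see Kotani \cite{Ko} and F\'elix and Tanr\'e \cite{FT}.

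None of these constructions is needed here. The total space of \eqref{eq:fib} is the homotopy fibre of
\[
\alpha^\sharp\colon\F_*(X,Y)\to\Omega^kY,\qquad f\mapsto f\circ\alpha,
\]
so it is enough to show that $\alpha^\sharp$ is null-homotopic. Its adjoint is defined on $\F_*(X,Y)\wedge S^k$. This space is rationally a wedge of spheres, whatever $\F_*(X,Y)$ may be, and so the question can be decided on homotopy groups. The mapping space itself is never computed.

The note is arranged in the following way. Section~\ref{sec:2} proves the required vanishing result, Proposition~\ref{prop:vanish}, with an arbitrary complex $B$ in place of the mapping space. By adjunction, it says that long Whitehead products vanish in the null component of $\F_*(B,Y)$. In that form, and under finiteness assumptions, it is known: see Lupton and Smith \cite{LS}, Buijs and Murillo \cite{BM}, and Kaji's theorem on the homotopy nilpotency of $\Omega Y$ \cite{Ka}. We do not use these results. Our contribution is the direct proof, together with the observation that the case $B=\F_*(X,Y)$ gives the splitting. The device of collapsing one sphere at a time in a universal Whitehead product, and then taking smash products, was used by Chorny and Scherer \cite[Lemma 1.4 and Theorem 2.1]{CS} in their study of excisive functors. The operator $P$ in Lemma~\ref{lem:collapse} is the usual projection onto a cross-effect of Eilenberg and Mac\,Lane \cite{EM}. Section~\ref{sec:3} deduces the two theorems and ends with examples. The appendix (Section~\ref{sec:4}) checks that the classical facts we quote require no finiteness assumption.

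We finish with conventions. Spaces are compactly generated, and spaces, maps and homotopies are based. We take $Y$ to be a CW complex; replacing $Y$ by a CW approximation changes the spaces in \eqref{eq:fib} only by weak equivalences. A simply-connected space is \emph{rational} if its homotopy groups are $\Q$-vector spaces. A \emph{rational equivalence} is a map which induces an isomorphism on rational homology.

\section{A vanishing result for a smash product}\label{sec:2}

We recall three textbook facts.
\begin{enumerate}
\item[(A)] A rational equivalence $W\to A$ of simply-connected CW complexes induces an isomorphism $L_W\to L_A$, and a bijection $[A,Y]_*\to[W,Y]_*$ for every simply-connected rational space $Y$ \cite[Theorem 8.6 and Section 9]{FHT}.
\item[(B)] If $A$ is the suspension of a connected CW complex, then there is a rational equivalence $W\to A$ in which $W$ is a wedge of spheres of dimension at least $2$ \cite[Theorem 24.5]{FHT}.
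\item[(C)] For such a wedge $W$, the inclusions of the spheres generate $L_W$ as a Lie algebra. This is the rational form of Hilton's theorem \cite{H}; see also \cite[Section 24]{FHT}.
\end{enumerate}

\begin{lem}\label{lem:collapse}
Let $A=A_0\vee\dots\vee A_n$, where each $A_j$ is the suspension of a connected CW complex. Let $r_j\colon A\to A$ collapse $A_j$ to the basepoint and be the identity on the other summands. If $z\in L_A$ satisfies $r_{j*}z=0$ for every $j$, then $z\in[L_A,L_A]^{(n)}$.
\end{lem}

\begin{proof}
Apply (B) to each $A_j$, and then (A) and (C) to the wedge of the resulting maps. This shows that $L_A$ is generated by the images of the $L_{A_j}$. By the Jacobi identity, it is spanned by the brackets
\[
b=[x_0,[x_1,\dots,[x_{m-1},x_m]\dots]],\qquad m\geq0,
\]
in which each entry comes from one of the summands.

The Lie homomorphism $r_{j*}$ kills $b$ if some entry comes from $A_j$, and fixes $b$ otherwise. Hence the linear operator
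\[
P=(1-r_{0*})(1-r_{1*})\cdots(1-r_{n*})
\]
kills $b$ unless each of the $n+1$ summands supplies an entry. In that case $Pb=b$ and $m\geq n$. So the image of $P$ lies in $[L_A,L_A]^{(n)}$, and the hypothesis gives $z=Pz$.
\end{proof}

Let $B$ be any based CW complex, connected or not. For $p\geq2$, the space $B\wedge S^p$ is the suspension of $B\wedge S^{p-1}$, which is itself a suspension and hence connected. Thus (B) and Lemma~\ref{lem:collapse} apply to spaces of this form.

\begin{prop}\label{prop:vanish}
Let $Y$ be a simply-connected rational space with $\bl(\alpha)>\WL(Y)$. For every CW complex $B$ and every map $g\colon B\wedge X\to Y$, the composite
\[
h\colon B\wedge S^k\xrightarrow{\ 1\wedge\alpha\ }B\wedge X\xrightarrow{\ g\ }Y
\]
is null-homotopic.
\end{prop}

\begin{proof}
If $k=1$, then $\alpha$ is null-homotopic, so let $k\geq2$. Put $n=\WL(Y)+1$. Then $[L_Y,L_Y]^{(n)}=0$, and the class of $\alpha$ lies in $[L_X,L_X]^{(n)}$.

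Suppose first that $\alpha$ is a single Whitehead product
\begin{equation}\label{eq:product}
[f_0,[f_1,\dots,[f_{n-1},f_n]\dots]],\qquad f_j\colon S^{p_j}\to X,\quad p_j\geq2.
\end{equation}
Put $T=S^{p_0}\vee\dots\vee S^{p_n}$ and $f=(f_0,\dots,f_n)\colon T\to X$. Then $\alpha\simeq f\circ w$, where $w\colon S^k\to T$ is the same Whitehead product formed from the inclusions of the spheres. Let $q_j\colon T\to T$ collapse $S^{p_j}$. The composite $q_j\circ w$ is a Whitehead product with a zero entry, and so it is null-homotopic.

Now take $A=B\wedge T=\bigvee_j(B\wedge S^{p_j})$ in Lemma~\ref{lem:collapse}. Here $r_j=1\wedge q_j$, so that $r_j\circ(1\wedge w)=1\wedge(q_j\circ w)$ is null-homotopic for every $j$. By the lemma, $(1\wedge w)_*$ has image in $[L_A,L_A]^{(n)}$. The map $g\circ(1\wedge f)\colon A\to Y$ carries this subspace into $[L_Y,L_Y]^{(n)}=0$. Therefore $h$ is zero on rational homotopy groups. Since $Y$ is rational, $h$ is zero on homotopy groups.

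By (B), choose a rational equivalence $u\colon W\to B\wedge S^k$ from a wedge of spheres. The map $h\circ u$ is null-homotopic on each sphere, hence null-homotopic. By (A), so is $h$.

In general, $\alpha$ is rationally a linear combination of products \eqref{eq:product}. After clearing denominators and killing torsion, we find an integer $N\geq1$ such that $N\alpha=\beta_1+\dots+\beta_s$ in $\pi_k(X)$, with each $\beta_t$ of the form \eqref{eq:product}; integer coefficients are absorbed into the first entries. Let $\mu\colon S^k\to S^k$ have degree $N$. Up to homotopy, $h\circ(1\wedge\mu)$ factors through the map $\bigvee_t(B\wedge S^k)\to Y$ with components $g\circ(1\wedge\beta_t)$, and these are null-homotopic by the first case. The map $1\wedge\mu$ is multiplication by $N$ on reduced homology, so it is a rational equivalence. By (A), $h$ is null-homotopic.
\end{proof}

\section{A null-homotopy and Proof of Theorem \ref{thm:main}}\label{sec:3}

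We need two standard properties of the space of maps out of a connected finite CW complex $K$.
\begin{enumerate}
\item[(D)] $\F_*(K,Y)$ has the based homotopy type of a CW complex (Milnor \cite[Theorem 3]{M}).
\item[(E)] If $Y$ is simply-connected, then the component of the constant map in $\F_*(K,Y)$ is nilpotent, and its natural map to the corresponding component of $\F_*(K,Y_\Q)$ is a rationalization (Hilton, Mislin and Roitberg \cite[Chapter II, Theorems 2.5 and 3.11]{HMR}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
By (D), choose a homotopy equivalence $\varphi\colon B\to\F_*(X,Y)$ from a CW complex, and let $g\colon B\wedge X\to Y$ be its adjoint. The adjoint of $\alpha^\sharp\circ\varphi$ is $g\circ(1\wedge\alpha)$, which is null-homotopic by Proposition~\ref{prop:vanish}. Hence $\alpha^\sharp$ is null-homotopic. This gives paths $H_f$ in $\Omega^kY$ from the basepoint to $f\circ\alpha$, depending continuously on $f\in\F_*(X,Y)$.

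Regard the attached cell as the reduced cone on $S^k$. A point of $\F_*(X\cup_\alpha e^{k+1},Y)$ is then a pair $(f,\omega)$, where $f\in\F_*(X,Y)$ and $\omega$ is a path in $\Omega^kY$ from $f\circ\alpha$ to the basepoint; moreover $i^\sharp(f,\omega)=f$. Concatenation of paths defines a map
\[
\F_*(X\cup_\alpha e^{k+1},Y)\longrightarrow\F_*(X,Y)\times\Omega^{k+1}Y,
\qquad (f,\omega)\longmapsto(f,H_f\cdot\omega)
\]
over $\F_*(X,Y)$. A fibre homotopy inverse is $(f,\lambda)\mapsto(f,H_f^{-1}\cdot\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K$ be one of $X$, $X\cup_\alpha e^{k+1}$ and $S^{k+1}$. Since $\dim K\leq\Conn(Y)$, both $\F_*(K,Y)$ and $\F_*(K,Y_\Q)$ are connected. By (E), composition with $Y\to Y_\Q$ exhibits the second as the rationalization of the first, naturally in $K$. Thus the rationalization of \eqref{eq:fib} is the same fibration with target $Y_\Q$. As $\WL(Y_\Q)=\WL(Y)$, Theorem~\ref{thm:rational} applies to it. Since rationalization commutes with finite products, we obtain the required equivalence.
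\end{proof}

The first example below lies outside the range of Theorem~\ref{thm:main}. The second shows that the inequality in Theorem~\ref{thm:rational} is the best possible for each non-contractible target.

\begin{exa}
Let $Y=\CP^m_\Q$ with $m\geq2$. The Lie algebra $L_Y$ is concentrated in degrees $1$ and $2m$, so it is abelian and $\WL(Y)=0$. The Hopf map $\eta$ satisfies $2\eta=\pm[\iota,\iota]$, where $\iota$ generates $\pi_2(S^2)$, and so $\bl(\eta)\geq1$. Theorem~\ref{thm:rational} gives $\F_*(\CP^2,Y)\simeq\Omega^2Y\times\Omega^4Y$. Hence each of the infinitely many components of this space is homotopy equivalent to $K(\Q,2m-1)\times K(\Q,2m-3)$.
\end{exa}

\begin{exa}
Let $Y$ be a simply-connected rational space with $[L_Y,L_Y]^{(n)}\neq0$. Some Whitehead product with $n+1$ entries is nonzero in $Y$. Write it as $f\circ w$, with $w\colon S^k\to T$ as in the proof of Proposition~\ref{prop:vanish} and $f\colon T\to Y$. Then $\bl(w)\geq n$, but $f$ does not extend over $T\cup_we^{k+1}$. The fibre of $i^\sharp$ over $f$ is empty, so the fibration \eqref{eq:fib} for $w$ is not trivial.
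\end{exa}

\section{Appendix}\label{sec:4}

The complex $B$ in Section~\ref{sec:3} need not be of finite type, so we record why this does not matter for (A)--(C). The first assertion of (A) is the Whitehead--Serre theorem, which has no finiteness hypothesis. The second is obstruction theory: the relative cohomology of a rational equivalence vanishes with coefficients in any $\Q$-vector space.

Facts (B) and (C) follow from their finite cases. For (C), a map from a sphere to $W$ has image in a finite subwedge. For (B), write $A=\Sigma C$ with $C$ connected. Each class in $\widetilde H_*(A;\Q)$ comes from $\Sigma C'$ for some finite connected subcomplex $C'$ containing the basepoint. By the finite case, $\widetilde H_*(A;\Q)$ is therefore spanned by Hurewicz images of maps $S^p\to A$ with $p\geq2$. Choose maps whose Hurewicz images form a basis. Together they define a rational equivalence $W\to A$.

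\end{document}
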